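\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\allowdisplaybreaks[4]

\begin{document}

\begin{center}
{\Large\bf The divergences of $\theta$-expanded Maxwell theory\\[2mm]
at every loop order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\it Abstract.} Wulkenhaar conjectured in 2002 that $\theta$-expanded
gauge theories produce more divergences than field redefinitions and
symmetries can remove, so that they lose their predictive power. I
prove this for Maxwell theory. Up to third order in $\theta$ all
divergences are field redefinitions. At every even order $n\geq4$ the
one-loop four-photon amplitude needs a new counterterm, and the same
holds in QED and in $U(N)$ Yang-Mills theory. At every loop order $L$,
Maxwell theory needs a new counterterm with a pole $\varepsilon^{-L}$
at order $\theta^{2L+2}$, the lowest order allowed. I give exponential
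upper and lower bounds for its coefficient. The proofs rest on the
fact that for self-dual $\theta$ the four-photon tree amplitude has no
poles, and on a bound for $6j$-symbols.
\end{quote}

\setcounter{section}{-1}

\section{Disclaimer}

Everything below is perturbation theory in dimensional regularisation,
with the Moyal phases expanded in $\theta$ before the loop
integration. Nothing is claimed about the unexpanded theory. Three
standard tools of field theory are used without proof: the equivalence
theorem, the pole equations, and the reduction of one-loop amplitudes
to scalar integrals. Each is stated where it is needed. All
calculations can be checked by hand.

\section{Divergences versus field redefinitions}

The Seiberg-Witten map \cite{SW} turns a gauge theory on
noncommutative $\mathbb{R}^4$ into a local gauge theory coupled to a
constant tensor $\theta$ of dimension $-2$. Such a tensor allows
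infinitely many counterterms. It also allows infinitely many field
redefinitions, so power counting alone does not decide whether the
theory is renormalisable. In \cite[sec.~10]{W} Wulkenhaar conjectured
that the divergences prevail and that predictivity is lost as the
order in $\theta$ grows. He also gave reasons to hope for hidden
symmetries which might prevent this.

The photon self-energy of Maxwell theory was computed at one loop and
order $\theta^2$ in \cite{B1}. Bichl et al.\ \cite{B2} then showed that
its divergences are field redefinitions at all orders, and pointed out
that their argument fails for three or more photons. The three-photon
function starts at order $\theta^3$ and was considered out of reach in
\cite{W}. Divergences which cannot be absorbed were found in QED
\cite{WQED,GW}, in $SU(2)$ theory with fermions \cite{BR}, in
supersymmetric $U(N)$ theory with $N>1$ \cite{MT} and in chiral
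electrodynamics \cite{BLNR}. Pure $SU(N)$ theory, on the other hand, is
one-loop renormalisable at first order \cite{BLR}. Calculations with
unexpanded phases, such as \cite{HTY}, concern a different quantum
theory.

All negative results known to me are at one loop and at first or
second order in $\theta$. They exhibit finitely many divergences, which
finitely many new couplings would absorb. The conjecture is about
infinitely many orders, and for pure Maxwell theory I know of no
earlier example of a divergence which cannot be absorbed.

\section{$\theta$-expanded Maxwell theory}
\label{setting}

We start from
\begin{align}
\Gamma=-\frac14\int d^4x\,\hat F_{\mu\nu}\star\hat F^{\mu\nu}\;,\qquad
\hat F_{\mu\nu}=\partial_\mu\hat A_\nu-\partial_\nu\hat A_\mu
-\mathrm{i}g[\hat A_\mu,\hat A_\nu]_\star\;,
\label{action}
\end{align}
where $\mathrm{e}^{\mathrm{i}px}\star\mathrm{e}^{\mathrm{i}qx}
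=\mathrm{e}^{-\frac{\mathrm{i}}2p\wedge q}\,
\mathrm{e}^{\mathrm{i}(p+q)x}$ and $p\wedge q=\theta^{\mu\nu}p_\mu
q_\nu$. Call an action \emph{admissible} if it is the free Maxwell
action plus a formal series of terms of order $n\geq1$ in $\theta$,
each a Lorentz invariant polynomial of dimension four in $\theta$, the
ordinary field strength $F$ and its derivatives. The Seiberg-Witten map
makes (\ref{action}) admissible, and counterterms preserve this
property. By dimension, a vertex with $N$ legs carries at least $N-2$
factors of $\theta$. An $L$-loop graph with $N$ external photons
therefore has order
\begin{align}
n\geq N-2+2L\;.
\label{count}
\end{align}

We use minimal subtraction in $4-2\varepsilon$ dimensions and collect
the leading poles of the bare action in
\begin{align}
\Gamma(\tau)=\Gamma+\sum_{L\geq1}\tau^L\Gamma_L\;,\qquad
\tau=-\frac{\hbar}{16\pi^2\varepsilon}\;.
\end{align}
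At each order the counterterms are polynomials in $\theta$. We may
therefore compute in Minkowski space with complex $\theta$, and the
results hold in Euclidean space as well.

The \emph{equivalence theorem} \cite{KOS} says that a local field
redefinition leaves on-shell amplitudes unchanged, and changes one-loop
divergences only by terms proportional to the equations of motion. So
we can test the bare action by computing its \emph{tree} amplitudes.
Take four incoming photons with momenta $p_i=\lambda_i\tilde\lambda_i$
and helicities $({-}{-}{+}{+})$, and put
\begin{align}
k_s&=p_1+p_2\;,& k_t&=p_1+p_3\;,& k_u&=p_1+p_4\;,&
K&=\langle12\rangle^2[34]^2\;,
\end{align}
and $s=k_s^2$, $t=k_t^2$, $u=k_u^2$. Write the tree amplitude of
$\Gamma(\tau)$ as $\sum_L\tau^LM_L$, and let $M_L^{(n)}$ be the part of
$M_L$ of order $n$ in $\theta$. Only even $n$ occur, because
(\ref{action}) is invariant under $(\hat A,\theta)\mapsto(-\hat
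A,-\theta)$. Field redefinitions and renormalisations of $g$ and
$\theta$ can only produce multiples of $M_0^{(n)}$. If $M_L^{(n)}$ is
not such a multiple, we call the divergence \emph{essential}.

We shall prove three statements.
\begin{enumerate}
\item[(A)] \emph{At one loop, $M_1^{(n)}$ is essential for every even
$n\geq4$.}

\item[(B)] \emph{For every $L\geq1$, $M_L^{(2L+2)}$ is essential. For
self-dual $\theta$ one has}
\begin{align}
M_L^{(2L+2)}=\kappa^{L+1}K\,f_L(s,t,u)\;,\qquad
\kappa=\frac{g^2}{8}\,\theta_{\mu\nu}\theta^{\mu\nu}\;,
\label{main}
\end{align}
\emph{where $f_L$ is a homogeneous polynomial of degree $2L$ with}
\begin{align}
\Big(\frac{10}{21}\Big)^L\leq\int_0^1dy\,f_L(1,y-1,-y)
\leq\Big(\frac{19}{30}\Big)^L\;.
\label{bounds}
\end{align}

\item[(C)] \emph{The one-loop three-photon divergence vanishes on
shell at every order in $\theta$. Up to order $\theta^3$ all
divergences of the theory are field redefinitions.}
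\end{enumerate}
Here and below ``self-dual'' allows either sign of the duality. It
suffices to prove (A) and (B) for self-dual $\theta$, since a linear
relation between polynomials survives restriction to a subspace.

\section{The tree amplitude for self-dual $\theta$}
\label{tree}

Tree amplitudes of (\ref{action}) are those of Yang-Mills theory with
the colour traces replaced by Moyal phases \cite{Filk,Raju}. They are
unaffected by the Seiberg-Witten map, see also \cite{TY}. For four
photons they vanish unless two helicities are positive and two are
negative, and the Parke-Taylor formula \cite{PT} gives
\begin{align}
M_0=-4g^2K\bigg(\frac{\cos\frac12k_t{\wedge}k_u}{tu}
+\frac{\cos\frac12k_u{\wedge}k_s}{us}
+\frac{\cos\frac12k_s{\wedge}k_t}{st}\bigg)\;.
\label{M0}
\end{align}

Let $\theta$ be self-dual. Up to parity this means $p\wedge q=\langle
pq\rangle\,\tilde\theta(\tilde\lambda_p,\tilde\lambda_q)$ with a
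symmetric bilinear form $\tilde\theta$. We have
$-K/(us)=\langle12\rangle^4/(\langle12\rangle\langle23\rangle
\langle34\rangle\langle41\rangle)$, and similarly for the other two
terms. The only possible poles are thus simple ones at the zeros of a
single bracket $\langle ij\rangle$. Two terms of (\ref{M0}) share such
a pole. Its residue is proportional to the difference of their
cosines, hence to
\begin{align*}
\sin\tfrac12p_i{\wedge}p_j\;\sin\tfrac12p_k{\wedge}p_l\;,\qquad
\{i,j,k,l\}=\{1,2,3,4\}\;.
\end{align*}
The first factor vanishes together with $\langle ij\rangle$.
Therefore, \emph{for self-dual $\theta$ every $M_0^{(n)}$ is a
polynomial in the spinors.}

The vectors $k_s,k_t,k_u$ are mutually orthogonal. Normalise them and
complete them to a complex orthonormal frame. The term of order zero in
(\ref{M0}) vanishes, and the term of order two is
$\frac12g^2K(\theta_{12}^2+\theta_{23}^2+\theta_{31}^2)$. For self-dual
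$\theta$ the bracket equals $\frac14\theta_{\mu\nu}\theta^{\mu\nu}$, so
that
\begin{align}
M_0^{(2)}=\kappa K\;.
\label{BI}
\end{align}
This is the four-photon amplitude of Born-Infeld theory.

We also need (\ref{M0}) in the centre-of-mass frame. Let $\vec e,\vec
e\,'$ be the incoming and outgoing directions, $x=-t/s=\frac12(1-\vec
e\cdot\vec e\,')$ and $y=1-x$. For any $\theta$,
\begin{align}
M_0=-4g^2\frac{K}{s^2}\,G\;,\qquad
xy\,G=\cos\tfrac12k_t{\wedge}k_u-x\cos\tfrac12k_u{\wedge}k_s
-y\cos\tfrac12k_s{\wedge}k_t\;.
\label{G}
\end{align}
Put $h^i=\frac s2\theta^{0i}$. For self-dual $\theta$ the magnetic part
is $\pm\mathrm{i}$ times the electric part, and the three arguments
are, up to sign,
\begin{align}
\tfrac{\mathrm{i}}2\,\vec h\cdot(\vec e\times\vec e\,')\;,\qquad
\tfrac12\,\vec h\cdot(\vec e+\vec e\,')\;,\qquad
\tfrac12\,\vec h\cdot(\vec e-\vec e\,')\;.
\label{args}
\end{align}
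The components of $\vec h$ parallel and orthogonal to $\vec e$ satisfy
\begin{align}
h_\parallel^2=(p_1\wedge p_2)^2\;,\qquad
h_\parallel^2+h_\perp^2=-\tfrac1{16}s^2\,\theta_{\mu\nu}\theta^{\mu\nu}\;.
\label{hinv}
\end{align}
With $r=h_\perp\sqrt{xy}$ and the azimuth $\varphi$ of $\vec e\,'$ we get
\begin{align}
xy\,G=\cosh(r\sin\varphi)-x\cos(h_\parallel y+r\cos\varphi)
-y\cos(h_\parallel x-r\cos\varphi)\;.
\label{Gcm}
\end{align}
The limit $x\to0$ is
\begin{align}
M_0\big|_{\rm forward}
=-4g^2\big(1-\cos h_\parallel+\tfrac12h_\perp^2\big)\;.
\label{fwd0}
\end{align}

\section{The leading poles}
\label{poles}

Let $\tau\Delta[\Gamma']$ be the one-loop counterterm of an admissible
action $\Gamma'$. The \emph{pole equations} \cite{tH}, which hold in
non-renormalisable theories too \cite{BC}, state that
\begin{align}
\frac{d}{d\tau}\Gamma(\tau)=\Delta[\Gamma(\tau)]\;.
\label{RG}
\end{align}
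We want to turn this into a closed equation for the $M_L$. For scalar
theories without cubic vertices this was done in \cite{KPV1,KPV2}. Our
theory has cubic vertices, so we first have to exclude infrared poles.

Let $p$ be a null vector and consider the boost which rescales it. In
an adapted null frame $p$ has weight $1$, the components of a vector
orthogonal to $p$ have weight $\geq0$, and the components of $\theta$
or of an arbitrary vector have weight $\geq-1$. A Lorentz scalar has
weight $0$. Now evaluate a term of order $n\geq1$ with all momenta
parallel to $p$ and all polarisations orthogonal to $p$.
\begin{enumerate}
\item A cubic term has $2n+1$ momenta, hence weight $\geq n+1$. It
vanishes.
\item A bilinear term has weight $\geq n+2$. It vanishes, and it still
does so if one momentum or polarisation is replaced by an arbitrary
vector. Thus it changes neither the mass shell nor the residue of the
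propagator.
\item The linear part of a field redefinition has weight $\geq n$. It
does not act on one-photon states.
\end{enumerate}

Bilinear terms of positive order can be removed from $\Gamma'$ by a
field redefinition \cite{B2}, so assume that there are none. The soft
and collinear singularities of an on-shell one-loop graph are then at
most logarithmic. A soft line of momentum $\ell$ has numerator
$O(\ell^2)$, since both its ends are field strengths. A collinear
singularity requires two lines parallel to an external momentum $p$
which meet it at a cubic vertex. In the Feynman gauge numerator
$\eta^{\mu\nu}$ of such a line, the terms containing $p^\mu$ or $p^\nu$
drop out by gauge invariance of the vertices. Only polarisations
orthogonal to $p$ remain, and the cubic vertex vanishes by item~1.
Hence \emph{on-shell one-loop graphs are infrared finite}. The pole of
the one-loop amplitude is exactly what the trees with one insertion of
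$\tau\Delta[\Gamma']$ cancel.

Next we use the \emph{one-loop reduction} \cite{BDDK,Forde}; see
\cite{BFP} for its use in effective theories. Up to $O(\varepsilon)$, a
massless one-loop amplitude is a linear combination of scalar boxes,
triangles and bubbles plus a finite rational term. The coefficients are
determined by the four-dimensional cuts, which are products of on-shell
trees. In particular, terms of $\Gamma'$ which vanish in four
dimensions do not affect them.

Suppose that, for self-dual $\theta$, the only non-vanishing
four-photon tree of $\Gamma'$ is a polynomial $M$ with helicities
$({-}{-}{+}{+})$. A two-particle cut of a four-photon amplitude is a
product of two such trees and has no further poles. So the triple and
quadruple cuts vanish, and with them all triangles and boxes. Each
bubble has the pole $\hbar/(16\pi^2\varepsilon)=-\tau$. The sum of the
bubble coefficients is $\mathcal{C}(M,M)$, where
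\begin{align}
\mathcal{C}(M,M')=\sum_{(ij|kl)}\frac12\sum_{\rm helicities}
\int\frac{d\Omega}{4\pi}\,
M(p_i,p_j,-\ell_1,-\ell_2)\,M'(\ell_1,\ell_2,p_k,p_l)\;.
\label{C}
\end{align}
The first sum runs over the three channels, and the integral over the
directions of the on-shell momenta with $\ell_1+\ell_2=p_i+p_j$. Thus
the counterterm changes $M$ by $\tau\,\mathcal{C}(M,M)$.

Following \cite{Z,CHW}, the integral can be written as an average over
$U\in SU(2)$, with
\begin{align}
\binom{\lambda_{\ell_1}}{\lambda_{\ell_2}}
=U\binom{\lambda_i}{\lambda_j}\;,\qquad
\binom{\tilde\lambda_{\ell_1}}{\tilde\lambda_{\ell_2}}
=\bar U\binom{\tilde\lambda_i}{\tilde\lambda_j}\;.
\label{U}
\end{align}
Hence $\mathcal{C}(M,M)$ is again a polynomial. Gluing two trees uses
up two helicities of each sign, so no other helicity configuration is
generated. Our hypothesis on $\Gamma'$ therefore reproduces itself. By
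sec.~\ref{tree} it holds for $\Gamma(0)$. If it holds for
$\Gamma(\tau)$ modulo $\tau^L$, then by (\ref{RG}) it holds modulo
$\tau^{L+1}$. We conclude that for self-dual $\theta$
\begin{align}
L\,M_L=\sum_{i+k=L-1}\mathcal{C}(M_i,M_k)\;,\qquad L\geq1\;.
\label{rec}
\end{align}

\section{One loop and all orders in $\theta$}

We evaluate $M_1=\mathcal{C}(M_0,M_0)$ at $p_3=-p_1$, $p_4=-p_2$. In
the $t$-channel term, (\ref{U}) makes all $\lambda$'s of the first
factor parallel. That factor contains them only through brackets
$\langle\,\cdot\,\cdot\,\rangle$, so the term vanishes.

In the $s$-channel the two photons have equal helicities and $K/s^2$
is a phase, which cancels between the two factors. In the $u$-channel
the helicities are opposite. There are two helicity assignments for the
cut lines, and each factor has an additional $y^2$ from $K$. The
function $G$ is the same, because the bracket in (\ref{M0}) is totally
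symmetric and (\ref{hinv}) is even in $p_2$. Hence
\begin{align}
M_1\big|_{\rm forward}=16g^4\int_0^1dy\,\big(\tfrac12+y^4\big)
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,G^2\;.
\end{align}
The $\varphi$-averages of $\cosh(2r\sin\varphi)$ and
$\cos(2r\cos\varphi)$ are the Bessel functions $I_0(2r)$ and $J_0(2r)$.
The average of $\cosh(r\sin\varphi)\,
\mathrm{e}^{\pm\mathrm{i}r\cos\varphi}$ is $1$, because the exponents
are multiples of $\mathrm{e}^{\pm\mathrm{i}\varphi}$. Squaring
(\ref{Gcm}) we obtain the divergence to all orders in $\theta$:
\begin{align}
M_1\big|_{\rm forward}&=16g^4\int_0^1dy\,\frac{\frac12+y^4}{x^2y^2}
\Big(\big(1-x\cos h_\parallel y-y\cos h_\parallel x\big)^2
\nonumber\\*
&\hspace*{8em}+\tfrac12\big(I_0(2r)-1\big)
+\tfrac12W\big(J_0(2r)-1\big)\Big)\;,
\label{fwd1}\\*
W&=x^2\cos2h_\parallel y+y^2\cos2h_\parallel x
+2xy\cos h_\parallel(y-x)\;.
\nonumber
\end{align}
The large bracket starts with
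$\frac14x^2y^2(h_\parallel^2+h_\perp^2)^2$, as (\ref{BI}) requires. Its
part linear in $h_\perp^2$ is $\frac12h_\perp^2xy(1-W)$. For even
$n\geq4$ the coefficient of $h_\perp^2h_\parallel^{n-2}$ in
(\ref{fwd1}) is therefore
\begin{align}
\frac{8g^4(-1)^{n/2}}{(n-2)!}\int_0^1dy\,\big(\tfrac12+y^4\big)
\Big(2^{n-2}\big(xy^{n-3}+yx^{n-3}\big)+2(y-x)^{n-2}\Big)\;.
\end{align}
The integrand is positive, and the tree amplitude (\ref{fwd0}) contains
no such monomial. This proves (A).

The result extends to the gauge group $U(N)$ with any number of massive
or massless Dirac fermions in the fundamental representation, and so to
QED. Use the variables $\hat A$ and a background gauge. A fermion loop
with external gauge fields is planar. Its phase does not depend on the
loop momentum, so its divergence is a multiple of the classical gauge
action. If the background is proportional to the unit matrix, each of
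the $N^2$ components of the gauge and ghost fluctuations couples to it
as in Maxwell theory. Finally, a tree with four external $U(1)$ photons
exchanges only $U(1)$ photons. Thus $M_1$ is a non-zero multiple of the
Maxwell result plus a multiple of $M_0$, and \emph{(A) holds in all
these models.}

\section{All loops}
\label{loops}

By (\ref{count}), $M_L$ has no term of order below $2L+2$. At that
order only the lowest terms enter (\ref{rec}), starting with the
Lorentz invariant amplitude (\ref{BI}). We can then do the angular
integrals by partial waves.

Let $f$ be a homogeneous polynomial of even degree $d$ in $s,t,u$,
where $s+t+u=0$. Let $P_J(y)$ be the Legendre polynomial and $Q_j(y)$
the Jacobi polynomial $P_j^{(0,4)}$, both of argument $2y-1$. With
$x=1-y$ put
\begin{align}
a_J(f)&=\int_0^1dy\,f(1,-x,-y)P_J(y)\;, &
b_j(f)&=\int_0^1dy\,y^4f(-y,1,-x)Q_j(y)\;,
\end{align}
so that
\begin{align*}
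f=s^d\sum_{J=0}^d(2J+1)\,a_J\,P_J(-u/s)
=t^d\sum_{j=0}^d(2j+5)\,b_j\,Q_j(-s/t)\;.
\end{align*}
Since $y^2Q_j(y)$ is the Wigner function $d^{\,j+2}_{22}$, these are
the partial wave expansions of $Kf$ for equal and for opposite
helicities. The integral in (\ref{C}) multiplies partial waves. For
$f,f'$ symmetric in $t,u$ and of degrees $d,d'$, and with $D=d+d'+2$,
\begin{align}
\frac{\mathcal{C}(Kf,Kf')}{K}
&=\frac{s^D}2\sum_{J\ \rm even}(2J+1)\,a_J(f)a_J(f')\,P_J(-u/s)
\nonumber\\*
&\quad+\Big(t^D\sum_j(2j+5)\,b_j(f)b_j(f')\,Q_j(-s/t)
+(t\leftrightarrow u)\Big)\;.
\label{pw}
\end{align}
Together with (\ref{rec}) this gives the form (\ref{main}) and
determines every $f_L$. The first ones are
\begin{align}
f_0=1\;,\qquad f_1=\tfrac12s^2+\tfrac15(t^2+u^2)\;,\qquad
f_2=\tfrac{19}{60}s^4+\tfrac{17}{150}(t^4+u^4)\;.
\label{f12}
\end{align}
The polynomial $f_1$ is the known one-loop divergence of Born-Infeld
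theory, see \cite{EHJP}.

From $L=3$ on, higher partial waves appear. Their projections on the
crossed channels have no fixed sign, so cancellations are conceivable.
Appendices A and B show that these waves never become large enough,
and prove (\ref{bounds}). In particular $f_L\neq0$. In the forward
direction (\ref{main}) is a multiple of
$(h_\parallel^2+h_\perp^2)^{L+1}$, whereas $M_0^{(2L+2)}$ is a non-zero
multiple of $h_\parallel^{2L+2}$. A relation
$M_L^{(2L+2)}=c\,M_0^{(2L+2)}$ would thus force $c=0$ and $f_L=0$. This
proves (B).

One might still hope to collect the new counterterms into finitely many
infinite series in $\theta$, each with one coupling constant, as the
$\star$-product does for the classical action. This is impossible.
Suppose that a field redefinition brings the bare action to the free
action plus an interaction whose cubic and quartic parts are linear
combinations of finitely many fixed series. Its four-photon tree
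amplitude is at most quadratic in the coefficients, so all $M_L$ would
lie in one finite-dimensional space. But $M_L$ starts exactly at order
$2L+2$, so \emph{the series $M_0,M_1,M_2,\dots$ are linearly
independent.}

\section{The photon three-point function}

Let now $\theta$ be arbitrary. Two of any three photons have the same
helicity. Take these to be $1^+$ and $2^+$, the other case following by
parity. Put them on shell and leave the third leg, of virtuality $s$,
off shell. Consider the one-loop vertex together with the self-energy
on the third leg. By sec.~\ref{poles} it is infrared finite. At each
order in $\theta$ it is $(-s)^{-\varepsilon}$ times a rational function
of the momenta, so its pole is fixed by its discontinuity in $s$. The
pole is therefore proportional to
\begin{align}
\int_{SU(2)}dU\;G\;V(\ell_1^+,\ell_2^+)\;,
\label{three}
\end{align}
where $V$ is the classical cubic vertex. We have used (\ref{G}) and
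(\ref{U}).

At each order $G$ is a polynomial in the external spinors. Its
coefficients are bounded functions of $U$, because $k_t=O(\sqrt x)$ and
$k_u=O(\sqrt y)$. So we may continue to complex momenta with $s=0$
under the integral. The self-energy divergence drops out there by
item~2 of sec.~\ref{poles}, and $V$ becomes the on-shell tree
amplitude. For helicities $({+}{+}{+})$ that amplitude is zero.

For $({+}{+}{-})$ it is non-zero only if all $\lambda$'s are parallel.
Then all wedge products have the form $p\wedge q=z_pz_q[pq]$ with $z_p$
linear in $\lambda_p$, and momentum conservation gives
\begin{align*}
V\propto\frac{[\ell_1\ell_2]^3}{[\ell_23][3\ell_1]}\,
\sin\tfrac12\ell_1{\wedge}\ell_2
=z_3^2\,[12]^2\,
\frac{\sin\frac12\ell_1{\wedge}\ell_2}{\ell_1{\wedge}\ell_2}\;.
\end{align*}
Apart from the factor $z_3^2[12]^2$, the integral (\ref{three}) is a
power series in the single variable $p_1\wedge p_2=z_1z_2[12]$. The
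same integrand arises for real momenta with $s>0$ if we choose the
self-dual $\theta$ with $p\wedge q=\langle\eta p\rangle\langle\eta
q\rangle[pq]$ for a fixed spinor $\eta$. For this choice $\vec
h\cdot\vec h=0$, and the series is
\begin{align}
\int\frac{d\Omega(\vec e\,')}{4\pi}\;G\;
\frac{\sin\frac12\vec h\cdot\vec e\,'}{\vec h\cdot\vec e\,'}
=\sum_nc_n(\vec h\cdot\vec e\,)^n\;.
\label{harm}
\end{align}
Since $\vec h$ is null, $(\vec h\cdot\vec e\,)^n$ is a spherical
harmonic of degree $n$ in $\vec e$. By sec.~\ref{tree} the part
$G^{(m)}$ of order $m$ is a polynomial in $\vec e$. By (\ref{G}) and
(\ref{args}), $xy\,G^{(m)}$ has degree at most $m+1$, while $xy$ has
degree $2$. Degrees of polynomials on the sphere add under
multiplication, so $G^{(m)}$ has degree at most $m-1$. Only $m\leq n$
contributes to order $n$ in (\ref{harm}). Hence $c_n=0$ for all $n$.

Thus the cubic divergence vanishes for all complex on-shell
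configurations. Up to a total derivative it is then proportional to
$\partial^\mu F_{\mu\nu}$, and a field redefinition removes it. By
(\ref{count}), the only divergences up to order $\theta^3$ are those of
the one-loop two- and three-photon functions. Together with \cite{B2}
this proves (C).

\section{Outlook}

The conjecture of \cite{W} holds for Maxwell theory, and the first
essential divergence occurs at order $\theta^4$. Whatever hidden
symmetries the $\theta$-expanded action has, they do not make it
renormalisable. The divergences (\ref{main}) are non-zero for every
real self-dual $\theta\neq0$ in Euclidean space. Being polynomials,
they are also non-zero for almost every $\theta$ in either signature.
Because of (\ref{BI}), the same recursion shows that the four-photon
amplitude of Born-Infeld theory has a non-vanishing leading pole at
every loop order.

I have not treated the orders $n>2L+2$ for $L\geq2$, nor the
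three-photon function beyond one loop. With fermions or non-abelian
fields only (A) is established. Those models interact already at
$\theta=0$, and their leading poles at higher loops will require a
separation of infrared divergences.

\appendix
\numberwithin{equation}{section}

\section{Crossing and $6j$-symbols}

Define
\begin{align}
c_{d,J}=\prod_{v=1}^{J}\frac{d+1-v}{d+1+v}\;,\qquad
\gamma_{d,j}=\prod_{v=3}^{j+2}\frac{d+3-v}{d+3+v}\;,\qquad
q_{d,J}=\sqrt{c_{d,J}\,c_{d+4,J}}\;.
\label{weights}
\end{align}
Rodrigues' formula gives
\begin{align}
\int_0^1dy\,y^dP_J=\frac{c_{d,J}}{d+1}\;,\qquad
\int_0^1dy\,y^{d+4}Q_j=\frac{\gamma_{d,j}}{d+5}\;.
\label{mom}
\end{align}
For $f$ of even degree $d$ let $f^\times$ be its image under
$t\leftrightarrow u$, and put
\begin{align}
|f|_s=\sum_{J=0}^d(2J+1)\frac{|a_J(f)|}{q_{d,J}}\;,\qquad
|f|_t=\sum_{j=0}^d(2j+5)\frac{|b_j(f)|}{\gamma_{d,j}}\;.
\end{align}
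Note that $|s^d|_s=|t^d|_t=1$. We shall prove
\begin{gather}
|b_j(f)|\leq\frac{\gamma_{d,j}}{d+5}\,|f|_s\;,\qquad
|b_j(f^\times)|\leq\frac{\gamma_{d,j}}{d+5}\,|f|_t\;,
\nonumber\\*
|a_J(f)|=|a_J(f^\times)|\leq\frac{q_{d,J}}{d+1}\,|f|_t\;.
\label{cross}
\end{gather}
The scalar crossing matrices were written in \cite{KPV2} as balanced
${}_4F_3$ series, which is also the classical form of a $6j$-symbol. We
need this relation with helicities and with its normalisation. All
facts on angular momentum used below can be found in \cite{VMK}.

For $\zeta_1,\dots,\zeta_4\in\mathbb{C}^2$ write
$(ik)=\det(\zeta_i,\zeta_k)$ and substitute
\begin{align*}
s=(12)(34)\;,\qquad t=(13)(42)\;,\qquad u=(14)(23)\;,
\end{align*}
which respects $s+t+u=0$. The map $f\mapsto(12)^4f$ identifies the
polynomials of degree $d$ with the $SU(2)$-invariants of four spins
$j_1=j_2=\frac d2+2$, $j_3=j_4=\frac d2$. Indeed, it is injective and
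both spaces have dimension $d+1$.

The invariant in which the pair $1,3$ has spin $j+2$ is $t^{d-j}$ times
a polarisation of $\det(\zeta,\zeta')^{2j+4}$. Here $\zeta$ is replaced
by $j+4$ copies of $\zeta_1$ and $j$ copies of $\zeta_3$, and $\zeta'$
likewise by $\zeta_2$ and $\zeta_4$. Counting the pairings gives a
multiple of
\begin{align*}
(12)^4\,t^{d-j}\sum_k\binom jk\binom{j+4}k s^{j-k}(-u)^k
=\pm(12)^4\,t^d\,Q_j(-s/t)\;.
\end{align*}
In the same way, spin $J$ for the pair $1,2$ corresponds to
$(12)^4s^dP_J(-u/s)$.

Evaluating a polynomial at points $\zeta_i\in\{(1,0),(0,1)\}$ gives its
component along a product of highest and lowest weight unit vectors.
Choose points with $t=0$, $|s|=1$ for the $s$-channel and with $u=0$,
$|t|=1$ for the $t$-channel. From $P_J(1)=Q_j(1)=1$ and the
Clebsch-Gordan coefficient
\begin{align*}
\langle l,l;l',-l'\,|\,J,l-l'\rangle^2
=\frac{(2J+1)\,(2l)!\,(2l')!}{(l+l'-J)!\,(l+l'+J+1)!}
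\end{align*}
we find that the orthonormal coupling bases are, up to signs and the
factor $(12)^4$,
\begin{align}
E_J=\frac{\sqrt{2J+1}\;q_{d,J}}{\sqrt{(d+1)(d+5)}}\,s^dP_J\;,\qquad
E_j'=\frac{\sqrt{2j+5}\;\gamma_{d,j}}{d+5}\,t^dQ_j\;.
\label{bases}
\end{align}
Their overlaps are $6j$-symbols:
\begin{align*}
\frac{|\langle E_J,E'_j\rangle|}{\sqrt{(2J+1)(2j+5)}}
&=\left|\begin{Bmatrix}j_2&j_1&J\\ j_3&j_4&j+2\end{Bmatrix}\right|
\leq\frac1{\sqrt{(d+1)(d+5)}}\;,\\
\frac{|\langle E'_j,E_k^{\prime\times}\rangle|}{\sqrt{(2j+5)(2k+5)}}
&=\left|\begin{Bmatrix}j_3&j_1&j+2\\ j_4&j_2&k+2\end{Bmatrix}\right|
\leq\frac1{d+5}\;.
\end{align*}
For the inequalities, recall that a $6j$-symbol is invariant under
permutations of its columns. Multiplied by $\sqrt{(2l+1)(2l'+1)}$ for
\emph{any} column $(l,l')$, it is therefore an entry of an orthogonal
matrix. We have used the middle column. Inserting (\ref{bases}) gives
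(\ref{cross}) for a single partial wave, and the triangle inequality
gives it in general.

\section{The bounds for $f_L$}

The weights (\ref{weights}) are at most $1$. Where they are non-zero,
they are increasing and log-concave in $d$, because each factor
$\frac{w-v}{w+v}$ has these properties in $w$. For $1\leq v\leq w$,
\begin{align*}
\frac{w-v}{w+v}\leq\frac{2w-1-v}{2w-1+v}\cdot\frac{2w+1-v}{2w+1+v}\;,
\end{align*}
since after clearing denominators the difference is $2v^3-2v$. Hence
\begin{align}
c_{d,J}\leq c_{2d,J}\,c_{2d+2,J}\;,\qquad
\gamma_{d,j}\leq\gamma_{2d+2,j}\,\gamma_{2d+4,j}\;.
\label{double}
\end{align}
We measure the higher partial waves of a polynomial of degree $d$ by
the seminorms
\begin{align}
N_s(f)^2=\sum_{J=2,4,\dots,d}(2J+1)\frac{a_J(f)^2}{q_{2d+2,J}}\;,\qquad
N_t(f)^2=\sum_{j=1}^d(2j+5)\frac{b_j(f)^2}{\gamma_{2d+2,j}}\;.
\end{align}

\subsection*{Three sums}

Let $d\geq2$ be even. We use (\ref{double}) and then Parseval's
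identity with (\ref{mom}). First,
\begin{align}
\sum_{j=1}^d(2j+5)\frac{\gamma_{d,j}^2}{\gamma_{2d+2,j}}
&\leq\sum_{j\geq1}(2j+5)\,\gamma_{d,j}\,\gamma_{2d+4,j}
\nonumber\\*
&=\frac{(d+5)(2d+9)}{3d+9}-5\leq\frac{(d+5)^2}{32}\;.
\label{S1}
\end{align}
The last step amounts to $3d^3-25d^2+37d+225\geq0$. This polynomial
equals $223$, $165$, $195$ at $d=2,4,6$, and $3d^2-25d+37>0$ for
$d\geq8$.

Second, since $q_{2d+2,J}\geq c_{2d+2,J}$,
\begin{align}
\sum_{J=2,4,\dots,d}(2J+1)\frac{q_{d,J}^2}{q_{2d+2,J}}
&\leq\sum_{J=2,4,\dots}(2J+1)\,c_{d+4,J}\,c_{2d,J}
\nonumber\\*
&=\frac{(d+5)(2d+1)}{2(3d+5)}-1+\frac{3d+6}{2\binom{3d+6}{d+5}}
\leq\frac{d+1}3\;.
\label{S2}
\end{align}
Indeed, the first two terms fall short of $\frac{d+1}3$ by
$\frac{d+25}{18d+30}>\frac1{18}$. The third is at most $\frac3{110}$,
because $\binom{3d+6}{d+5}\geq\binom{3d+6}3$.

Third, (\ref{cross}) gives $|b_j(u^d)|\leq\gamma_{d,j}/(d+5)$. With the
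Cauchy-Schwarz inequality,
\begin{align}
N_t(u^d)^2&\leq\frac1{d+5}\sum_j(2j+5)\,|b_j(u^d)|\,\gamma_{2d+4,j}
\leq\frac{2d+9}{d+5}\bigg(\frac{\int_0^1dy\,y^4x^{2d}}{4d+13}\bigg)^{1/2}
\nonumber\\*
&\leq\frac{2\sqrt{12}}{(2d+2)^3}\leq\frac1{3(d+1)^2}\;.
\label{S3}
\end{align}
Here we used that the integral is at most $24/(2d+2)^5$.

\subsection*{The induction}

Put $\bar f_L=a_0(f_L)$ and $\tilde f_L=5b_0(f_L)$. The integral in
(\ref{bounds}) is $\bar f_L$. We claim that for all $L\geq0$
\begin{align}
0<\tilde f_L\leq\bar f_L\;,\qquad
N_s(f_L)\leq\frac{\bar f_L}{\sqrt{12}}\;,\qquad
N_t(f_L)\leq\frac{\bar f_L}{\sqrt{12}}\;.
\label{hyp}
\end{align}
This is clear for $f_0=1$. Assume it for all indices below $L$, and let
$d=2L$. Separating the lowest wave of each channel in (\ref{rec}) and
(\ref{pw}), we get
\begin{gather}
f_L=\alpha_L\Big(s^d+\beta\,(t^d+u^d)+\sigma+\rho+\rho^\times\Big)\;,
\nonumber\\*
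\alpha_L=\frac1{2L}\sum_{i+k=L-1}\bar f_i\bar f_k\;,\qquad
\alpha_L\beta=\frac1{5L}\sum_{i+k=L-1}\tilde f_i\tilde f_k\;.
\label{alpha}
\end{gather}
Here $\sigma$ consists of $s$-channel waves with even $J\geq2$, and
$\rho$ of $t$-channel waves with $j\geq1$.

The degree $d$ is the mean of $4i+2$ and $4k+2$. Log-concavity gives
$\gamma_{d,j}^2\geq\gamma_{4i+2,j}\,\gamma_{4k+2,j}$, and the same for
$q$. The Cauchy-Schwarz inequality then yields
\begin{align*}
\alpha_L|\sigma|_s\leq\frac1{2L}\sum_{i+k=L-1}N_s(f_i)N_s(f_k)\;,\qquad
\alpha_L|\rho|_t\leq\frac1L\sum_{i+k=L-1}N_t(f_i)N_t(f_k)\;.
\end{align*}
By the induction hypothesis,
\begin{align}
\alpha_L>0\;,\qquad 0<\beta\leq\tfrac25\;,\qquad
|\sigma|_s\leq\tfrac1{12}\;,\qquad |\rho|_t\leq\tfrac16\;.
\label{small}
\end{align}

We now project $f_L$ on the two channels. From (\ref{cross}) and
(\ref{S1})--(\ref{S3}),
\begin{align}
\frac{\bar f_L}{\alpha_L}&=1+\frac{2(\beta+\delta)}{d+1}\;,
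\qquad|\delta|\leq|\rho|_t\;,
\label{e1}\\
\frac{\tilde f_L}{\alpha_L}
&=\beta\Big(1+\tbinom{d+5}5^{-1}\Big)+\frac{5(1+\delta')}{d+5}\;,
\qquad|\delta'|\leq|\sigma|_s+|\rho|_t\;,
\label{e2}\\
\frac{N_s(f_L)}{\alpha_L}
&\leq\frac{2(\beta+|\rho|_t)}{\sqrt{3(d+1)}}+\frac{|\sigma|_s}{\sqrt5}\;,
\label{e3}\\
\frac{N_t(f_L)}{\alpha_L}
&\leq\frac{1+|\sigma|_s+|\rho|_t}{\sqrt{32}}+\frac{\beta}{\sqrt3\,(d+1)}
+|\rho|_t\sqrt{\frac{d}{7(d+6)}}\;.
\label{e4}
\end{align}
The last terms of (\ref{e3}) and (\ref{e4}) bound $N_s(\sigma)$ and
$N_t(\rho)$. They follow from the definitions, using $2J+1\geq5$,
$2j+5\geq7$, $q_{d,J}^2\leq q_{2d+2,J}$ and
$\gamma_{d,j}^2/\gamma_{2d+2,j}\leq\gamma_{d,1}=\frac d{d+6}$. By
(\ref{e2}) and (\ref{small}), $\tilde f_L>0$.

For $L=1,2$ every term of (\ref{rec}) contains $f_0$, so
$\sigma=\rho=0$ and $\bar f_L\geq\alpha_L$. We have $\tilde
f_1=\frac{17}{30}<\frac{19}{30}=\bar f_1$ and $\tilde
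f_2/\alpha_2\leq\frac25\cdot\frac{127}{126}+\frac59<1$. The right-hand
side of (\ref{e3}) is at most $\frac4{15}<1/\sqrt{12}$. That of
(\ref{e4}) is less than $(1+\frac{2\beta}{d+1})/\sqrt{12}$. So
(\ref{hyp}) holds.

For $L\geq3$ we have $d\geq6$, and we check the three inequalities in
turn.
\begin{enumerate}
\item By (\ref{e1}) and (\ref{e2}),
\begin{align*}
\frac{\bar f_L-\tilde f_L}{\alpha_L}
\geq1-\frac25\cdot\frac{463}{462}-\frac{25}{44}
+\Big(\frac45-\frac13\Big)\frac1{d+1}>0\;.
\end{align*}

\item The right-hand side of (\ref{e3}) is at most
$\frac2{\sqrt{21}}(\beta+\frac16)+\frac1{12\sqrt5}$. If
$\beta\geq\frac16$, this is below $0.285$ and $\bar f_L\geq\alpha_L$.
If $\beta<\frac16$, it is below $0.19$ and $\bar
f_L\geq\frac{20}{21}\alpha_L$. Since $1/\sqrt{12}>0.288$, the bound on
$N_s$ holds in both cases.

\item Multiply (\ref{e4}) by $\sqrt{12}$ and compare with (\ref{e1}).
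The terms containing $\beta$ are equal, and it remains to show that
\begin{align*}
\frac54\sqrt{\frac38}+\frac1{\sqrt{21}}\sqrt{\frac d{d+6}}
+\frac1{3(d+1)}\leq1\;.
\end{align*}
We have $\sqrt{d/(d+6)}\leq1-\frac3{d+6}$, and
$\frac3{\sqrt{21}\,(d+6)}\geq\frac1{3(d+1)}$ for $d\geq6$. The
left-hand side is therefore below $0.766+0.219<1$.
\end{enumerate}
This completes the proof of (\ref{hyp}).

Finally, (\ref{e1}) and (\ref{small}), with $\delta=0$ for $L\leq2$,
give
\begin{align*}
\tfrac{20}{21}\,\alpha_L\leq\bar f_L\leq\tfrac{19}{15}\,\alpha_L
\qquad\text{for all }L\geq1\;.
\end{align*}
The sum for $\alpha_L$ in (\ref{alpha}) has $L$ terms and $\bar f_0=1$.
Induction gives $(\frac{10}{21})^L\leq\bar f_L\leq(\frac{19}{30})^L$,
which is (\ref{bounds}).

\end{document}
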